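\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Reachable sets and controllability for scalar conservation laws\\ with discontinuous flux, without convexity}
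\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the states that a one dimensional scalar conservation law can reach at a given time from initial data lying between two given bounds. The flux need not be convex, and it may have several interfaces, each with its own $(A,B)$ connection. A state is reachable if and only if, for every $k$, it satisfies a sign change condition against the solutions whose data switch $k$ times between the bounds. For convex fluxes the orders $k=0,1$ suffice, and we write the criterion in closed form for any finite number of interfaces. For a nowhere affine $C^1$ flux that is neither convex nor concave, no finite number of orders suffices. We also obtain a necessary and sufficient condition for exact controllability and a min--max formula for an optimal control problem.
\end{abstract}

\tableofcontents

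\section{Introduction}

We ask which states can be reached at a time $T>0$ by the solutions of
\begin{equation}\label{cl}
u_t+F(x,u)_x=0,\qquad u(x,0)=u_0(x),\qquad x\in\R,\ t>0,
\end{equation}
when the initial datum is the control. The flux $F$ is measurable in $x$ and locally Lipschitz in $u$, uniformly in $x$, and $F(\cdot,0)$ is bounded. Given $a\le b$ in $L^\infty(\R)$, the set of controls is
\[
K=\{u_0\in L^\infty(\R): a\le u_0\le b\ \text{a.e.}\}.
\]
The following property of entropy solutions is assumed throughout.
\begin{itemize}
\item[(H)] To each $u_0\in K$ is assigned a bounded weak solution $u(\cdot,t)=S_tu_0$ of \eqref{cl} in $C([0,T];L^1_\loc(\R))$, and any two of these solutions satisfy Kato's inequality
\begin{equation}\label{kato}
|u-\tilde u|_t+\big(\sgn(u-\tilde u)(F(x,u)-F(x,\tilde u))\big)_x\le0\quad\text{in }\mathcal D'(\R\times(0,T)).
\end{equation}
\end{itemize}
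This is the $L^1$-dissipativity of Andreianov, Karlsen and Risebro \cite{AKR}. It holds for Kru\v{z}kov solutions \cite{Kru} when $F=f(u)$ is any locally Lipschitz function. It also holds when $F$ has finitely many interfaces with an arbitrary $(A,B)$ connection at each of them (Section \ref{sec:AB}). This covers the solutions introduced in \cite{AV,AMG}.

For a strictly convex flux independent of $x$, reachable sets were described in \cite{AM,AGG}. The reachable states of the Cauchy problem are those that satisfy Ole\u{\i}nik's one-sided inequality \cite{CP}. Convex problems with constraints, with smooth dependence on $x$, or with a nonsmooth flux are treated in \cite{CP2}, \cite{CPS} and \cite{EZ} respectively.

For two strictly convex fluxes separated by one interface, Adimurthi and Ghoshal \cite{AGh} described the reachable set through the feet of the backward characteristics, and applied this to exact and optimal control. Ancona and Chiri \cite{AC} gave a description by Ole\u{\i}nik-type inequalities. The most complete result we know is that of Ancona and Talamini \cite{AT}, for one interface, uniformly convex $C^2$ fluxes and every connection. They found two classes of states not detected in \cite{AGh,AC}, and proved that the reachable states are the fixed points of a backward--forward operator; see also \cite{AT2}. As they point out, for non-convex fluxes only partial results are available, such as \cite{ADM}, even when there is no interface.

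Three things prevent a direct extension of these works.
\begin{enumerate}[(1)]
\item Without convexity there is no Lax--Oleinik formula. Characteristics can leave a contact discontinuity at a positive time, so they cannot be traced back from the target alone.
\item The backward--forward test rejects some reachable states (Remark \ref{rem:bf}).
\item Even for convex fluxes, the wave configurations to be listed multiply with each new interface.
\end{enumerate}
We therefore count sign changes instead of following characteristics. A family of Lyapunov functionals shows that the difference of two solutions creates no sign change, and this gives necessary conditions. A degree argument shows that they are sufficient.

Several ideas are borrowed. The decay of the number of sign changes is Sturm's principle for parabolic equations \cite{Ang}. Kim \cite{Kim} used it, comparing with fundamental solutions, to give a geometric form of Ole\u{\i}nik's inequality and an admissibility criterion for non-convex fluxes. Matching $n$ linear measurements by a function with $n$ switches is classical in moment theory \cite{KS,HR}. Our topological lemma is a continuous form of Ky Fan's lemma \cite{Fan}, with vectors labelled by their alternations as in \cite{Mat}. In the convex case the backward formula \eqref{vstar} goes back to \cite{BCJS}, and the quasi-convexity condition is akin to Loeper's property in optimal transport \cite{Loe}. To our knowledge the sufficiency of sign change conditions for reachability is new.

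The next three subsections state the main results. Section \ref{sec:pre} collects consequences of (H), and Section \ref{sec:tech} contains the lemmas on sign changes, degree and convexity. Section \ref{sec:back} constructs the controls, and Section \ref{sec:opt} treats optimal control. Section \ref{sec:AB} verifies (H) for $(A,B)$ connections and gives the closed form criterion. The stability lemma is proved in the appendix.

\subsection{Reachable set}

Let $\RR(T)=\{S_Tu_0:u_0\in K\}$. For $k\ge0$, a sign $\sigma=\pm1$ and $w\in L^\infty(\R)$, put
\[
I_k^\sigma(w)=\int_{x_0<\dots<x_k}\ \prod_{i=0}^k\big(\sigma(-1)^iw(x_i)\big)^+\,dx_0\cdots dx_k\in[0,\infty].
\]
An \emph{ordered family} is a finite sequence of bounded measurable sets of positive measure, each lying to the left of the next. The domain of integration is a countable union of boxes. Hence $I_k^\sigma(w)>0$ if and only if $\sigma(-1)^iw>0$ on $E_i$ for some ordered family $E_0,\dots,E_k$. In words, $w$ takes $k+1$ alternating signs, the first being $\sigma$.

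Let $\B_k^\sigma\subset K$ be the set of \emph{bang-bang data} $\beta$ for which there are $-\infty=y_0\le y_1\le\dots\le y_k\le y_{k+1}=\infty$ with
\[
\beta=b\ \text{ on }(y_i,y_{i+1})\ \text{ if }\sigma(-1)^i=1,\qquad
\beta=a\ \text{ on }(y_i,y_{i+1})\ \text{ if }\sigma(-1)^i=-1 .
\]
The \emph{condition of order $k$} on a target $\omega\in L^\infty(\R)$ is
\begin{equation}\tag{O$_k$}
I_k^\sigma(\omega-S_T\beta)=0\qquad\text{for }\sigma=\pm1\text{ and all }\beta\in\B_k^\sigma .
\end{equation}
For instance, (O$_0$) says that $S_Ta\le\omega\le S_Tb$.

\begin{theorem}\label{thm:main}
Let $\omega\in L^\infty(\R)$.
\begin{enumerate}[(1)]
\item $\omega\in\RR(T)$ if and only if \textup{(O$_k$)} holds for every $k\ge0$.
\item Let $n\ge1$. Conditions \textup{(O$_0$)},\dots,\textup{(O$_{n-1}$)} hold if and only if for every ordered family $E_1,\dots,E_n$ there is $u_0\in K$ with
\[
\int_{E_i}S_Tu_0\,dx=\int_{E_i}\omega\,dx,\qquad i=1,\dots,n.
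\]
In that case $u_0$ can be taken in $\B_n^\sigma$, for either choice of $\sigma$.
\end{enumerate}
\end{theorem}

Thus the conditions of order less than $n$, which involve only solutions with at most $n-1$ parameters, are exactly the constraints on $n$ ordered averages of a reachable state.

For convex fluxes the hierarchy stops at order one. Let $\KK$ be the set of Lipschitz functions whose derivative is in $K$. For $v_0\in\KK$ and $u=S_tv_0'$, the \emph{potential} $v(\cdot,t)=\HH_tv_0$ is the Lipschitz function with $v_x=u$, $v_t=-F(x,u)$ and $v(\cdot,0)=v_0$. For $y\in[-\infty,\infty]$ let $\beta_y\in\B_1^-$ be equal to $a$ for $x<y$ and to $b$ for $x>y$. Set $U_y=S_T\beta_y$ and, for $y\in\R$,
\[
d(y,x)=\int_y^x\beta_y,\qquad c(y,\cdot)=\HH_T\,d(y,\cdot).
\]
A function $G$ is \emph{quasi-convex} if $G(x_2)\le\max\{G(x_1),G(x_3)\}$ whenever $x_1<x_2<x_3$. We call the flux \emph{convex} if, for a.e.\ $x$, $F(x,\cdot)$ is convex on an interval containing the values of all the solutions.

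\begin{theorem}\label{thm:convex}
Let the flux be convex, let $\omega\in L^\infty(\R)$ and let $V$ be a primitive of $\omega$. Then $\omega\in\RR(T)$ if and only if $S_Ta\le\omega\le S_Tb$ and $c(y,\cdot)-V$ is quasi-convex for every $y\in\R$. In that case the derivative of
\begin{equation}\label{vstar}
v_*(y)=\sup_{x\in\R}\big(V(x)-c(y,x)\big)
\end{equation}
belongs to $K$, and $S_Tv_*'=\omega$.
\end{theorem}

Since $\partial_xc(y,\cdot)=U_y$, the quasi-convexity says that $I_1^-(\omega-U_y)=0$. For a strictly convex $C^1$ flux $f(u)$ and constant $a,b$, the function $U_y$ is the rarefaction centred at $y$, and we recover Ole\u{\i}nik's condition that $x-Tf'(\omega(x))$ be nondecreasing. Theorem \ref{thm:AB} computes $c$ in closed form and removes the bounds on the data. It treats the problem of \cite{AGh,AC,AT} with any finite number of interfaces, and without smoothness or strict convexity.

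One would like a criterion of finite order for non-convex fluxes too. In general there is none.

\begin{theorem}\label{thm:sharp}
Let $F=f(u)$ with $f\in C^1(\R)$, and let $a<b$ be constants. Suppose that $f$ is affine on no subinterval of $[a,b]$. If $f$ is convex or concave on $[a,b]$, then \textup{(O$_0$)} and \textup{(O$_1$)} characterize $\RR(T)$. Otherwise, for every $n$ there is a smooth $\omega\notin\RR(T)$ that satisfies \textup{(O$_0$)},\dots,\textup{(O$_n$)}.
\end{theorem}

For non-convex fluxes our criterion is expressed through the solutions $S_T\beta$, and we do not give a closed formula for them. The states reachable from arbitrary bounded data are then the union of the sets $\RR(T)$ for $a=-M$, $b=M$, $M>0$.

\subsection{Exact controllability}

Let $\omega_-\le\omega_+$ be in $L^\infty(\R)$, and for $z\in L^\infty(\R)$ put
\[
\delta[z]=(\omega_--z)^+-(z-\omega_+)^+ .
\]

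\begin{theorem}\label{thm:exact}
There is $u_0\in K$ with $\omega_-\le S_Tu_0\le\omega_+$ if and only if
\begin{equation}\label{tube}
I_k^\sigma\big(\delta[S_T\beta]\big)=0\qquad\text{for all }\beta\in\B_k^\sigma
\end{equation}
holds for all $k\ge0$ and $\sigma=\pm1$. If the flux is convex, it suffices to check $(k,\sigma)=(0,+)$, $(0,-)$ and $(1,-)$.
\end{theorem}

To prescribe the datum outside an interval $(B_1,B_2)$, take $a=b$ there. To prescribe the target only on $(C_1,C_2)$, take $\omega_\pm=\omega$ on this interval and $\omega_\pm=\pm M$ outside it, with $M$ large. This is the exact control problem of \cite{AGh}, where a sufficient condition is given. Theorem \ref{thm:exact} decides it for each bound on the size of the control.

\subsection{Optimal control}

\begin{theorem}\label{thm:opt}
\begin{enumerate}[(1)]
\item Let $E\subset\R$ have positive measure and let $\kappa\in L^\infty(E)$. Then
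\begin{equation}\label{minmax}
\min_{u_0\in K}\|S_Tu_0-\kappa\|_{L^\infty(E)}
=\sup_{k,\sigma}\ \sup_{\beta\in\B_k^\sigma}\ \esssup_{\substack{x_0<\dots<x_k\\ x_i\in E}}\ \min_{0\le i\le k}\big(\sigma(-1)^i(\kappa-S_T\beta)(x_i)\big)^+ ,
\end{equation}
and the minimum is attained. If the flux is convex, only $(k,\sigma)=(0,\pm),(1,-)$ are needed.
\item Let $E_1,\dots,E_n$ be an ordered family and let $\ell:\R^n\to\R$ be lower semicontinuous. Then $\ell\big(\int_{E_1}S_Tu_0,\dots,\int_{E_n}S_Tu_0\big)$ attains its minimum over $K$ at a bang-bang datum with at most $n$ switches.
\end{enumerate}
\end{theorem}

These costs differ from the one in \cite{AGh}, which is built on the characteristic speeds of two convex fluxes.

\section{Preliminaries}\label{sec:pre}

\begin{definition}
A pair $(\rho,j)$ of locally bounded functions on $\R\times[0,T]$ is \emph{dissipative with speed $L>0$} if $\rho\in C([0,T];L^1_\loc)$, $|j|\le L\rho$, and $\rho_t+j_x\le0$ in distributions.
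\end{definition}

For such a pair we may use Lipschitz test functions. Hence, for every locally Lipschitz $\varphi\ge0$,
\begin{equation}\label{prod}
(\varphi\rho)_t+(\varphi j)_x\le\rho\varphi_t+j\varphi_x .
\end{equation}
Cut-off functions with $\varphi_t+L|\varphi_x|\le0$ give the usual estimate
\begin{equation}\label{cone}
\int_{x_1}^{x_2}\rho(x,t)\,dx\le\int_{x_1-Lt}^{x_2+Lt}\rho(x,0)\,dx .
\end{equation}
Its proof uses the differential inequality only inside the trapezoid spanned by the two intervals.

Let $u,\tilde u$ be two solutions, $w=u-\tilde u$ and $q=F(x,u)-F(x,\tilde u)$. Then $|q|\le L|w|$ for some $L$. We add the equation $w_t+q_x=0$ to \eqref{kato}, and also subtract it. It follows that
\begin{equation}\label{pairs}
(|w|,\ \sgn(w)q),\qquad (w^+,\ q\mathbf 1_{\{w>0\}}),\qquad (w^-,\ -q\mathbf 1_{\{w<0\}})
\end{equation}
are dissipative. By \eqref{cone}, $S_t$ preserves order, so $S_ta\le S_tu_0\le S_tb$ on $K$. All solutions therefore share one bound, and we fix one $L$ for all of them. By \eqref{cone} again, $S_t$ is continuous on $K$ for the $L^1_\loc$ topology.

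\begin{lemma}[Stability lemma]\label{lem:stab}
\begin{enumerate}[(i)]
\item If $v_0,\tilde v_0\in\KK$ and $v_0\le\tilde v_0$ on $[x-Lt,x+Lt]$, then $\HH_tv_0(x)\le\HH_t\tilde v_0(x)$. The same holds if one of the two solutions is defined, and satisfies \eqref{kato} and the common bound, only in the triangle with this base and apex $(x,t)$.
\item $\HH_t$ is continuous on $\KK$ for locally uniform convergence, and $S_t$ is continuous on $K$ for weak-$*$ convergence.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec:app}. Note that $K$ is weak-$*$ compact and metrizable.

\section{Some technical lemmas}\label{sec:tech}

\subsection{No creation of sign changes}

\begin{lemma}\label{lem:sturm}
For $u_0,\tilde u_0\in K$, $k\ge0$ and $\sigma=\pm1$,
\[
I_k^\sigma(S_Tu_0-S_T\tilde u_0)\le I_k^\sigma(u_0-\tilde u_0).
\]
\end{lemma}

\begin{proof}
For $k=0$ this follows from \eqref{cone}, so let $k\ge1$. Let $w$ be the difference of the two solutions. Fix $R>0$ and put $\psi(x,t)=\chi(|x|+Lt)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $(-\infty,R+LT]$ and vanishes near $+\infty$. Then $\psi_t+L|\psi_x|=0$. By \eqref{prod} and \eqref{pairs}, each function $\rho_i=\psi\,(\sigma(-1)^iw)^+$ belongs to a dissipative pair $(\rho_i,j_i)$ with compact support in $x$. Note that $\rho_0\rho_1=0$ and $\rho_{i+2}=\rho_i$.

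Mollify in $(x,t)$ with a nonnegative kernel supported in the ball of radius $\varepsilon$. For $\varepsilon<t<T-\varepsilon$ we get smooth functions with
\[
\partial_t\rho_i^\varepsilon\le-\partial_xj_i^\varepsilon,\qquad |j_i^\varepsilon|\le L\rho_i^\varepsilon,\qquad \|\rho_i^\varepsilon(\cdot,t)\|_{L^1}\le m,
\]
where $m$ does not depend on $\varepsilon$ or $t$. Let $I^\varepsilon(t)=\int_{x_0<\dots<x_k}\prod_i\rho_i^\varepsilon(x_i,t)\,dx$. Then
\[
\frac{dI^\varepsilon}{dt}\le-\sum_{i=0}^k\int_{x_0<\dots<x_k}\partial_xj_i^\varepsilon(x_i,t)\prod_{l\ne i}\rho_l^\varepsilon(x_l,t)\,dx .
\]
In the $i$th term integrate first in $x_i$, between its two neighbours. This leaves $2k$ boundary terms in all. In each of them $j_i^\varepsilon$ and $\rho_{i\pm1}^\varepsilon$ are evaluated at the same point, and there are $k-1$ further factors. Hence
\[
\frac{dI^\varepsilon}{dt}\le 2kLm^{k-1}\int_\R\rho_0^\varepsilon\rho_1^\varepsilon\,dx .
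\]
Integrate over $[t_1,t_2]\subset(0,T)$ and let $\varepsilon\to0$. The right side tends to $0$ because $\rho_0\rho_1=0$. By continuity in time, $\rho_i^\varepsilon(\cdot,t)\to\rho_i(\cdot,t)$ in $L^1$ for each $t$. So $t\mapsto I_k^\sigma((\psi w)(\cdot,t))$ is nonincreasing on $(0,T)$, and by continuity on $[0,T]$. Thus $I_k^\sigma(\mathbf 1_{[-R,R]}w(\cdot,T))\le I_k^\sigma(w(\cdot,0))$. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:nec}
If $u_0\in K$ and $\beta\in\B_k^\sigma$, then $I_k^\sigma(S_Tu_0-S_T\beta)=0$.
\end{lemma}

\begin{proof}
We have $\sigma(-1)^l(u_0-\beta)\le0$ on $(y_l,y_{l+1})$. Suppose that $x_0<\dots<x_k$, with $x_i\in(y_{l_i},y_{l_i+1})$ and $\sigma(-1)^i(u_0-\beta)(x_i)>0$ for all $i$. Then $l_i-i$ is odd for all $i$, so $1\le l_0<l_1<\dots<l_k\le k$, which is impossible. Hence $I_k^\sigma(u_0-\beta)=0$, and Lemma \ref{lem:sturm} applies.
\end{proof}

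\subsection{A degree argument}

For a vector $z\in\R^n$ define $I_k^\sigma(z)=\sum_{l_0<\dots<l_k}\prod_{i=0}^k(\sigma(-1)^iz_{l_i})^+$.

\begin{lemma}\label{lem:degree}
Let $\Phi:K\to\R^n$ be continuous for the $L^1_\loc$ topology. Suppose that $I_k^\sigma(\Phi(\beta))=0$ whenever $k\le n-1$, $\sigma=\pm1$ and $\beta\in\B_k^\sigma$. Then $\Phi$ has a zero in $\B_n^+$ and a zero in $\B_n^-$.
\end{lemma}

\begin{proof}
We number coordinates from $0$, and embed $\R^{k+1}$ in $\R^{k+2}$ by appending a zero. Thus $\Sp^0\subset\Sp^1\subset\dots\subset\Sp^n$. Let $C_k^\sigma=\{\zeta\in\R^{k+1}:\sigma\zeta_k\ge0\}$.

\step1 \emph{There is a continuous map $P:\Sp^n\to K$ with $P(\Sp^k\cap C_k^\sigma)\subset\B_k^\sigma$ for all $k\le n$ and $\sigma=\pm1$.}

Put $P(1)=b$ and $P(-1)=a$ on $\Sp^0$. Fix an increasing homeomorphism $\eta:[0,1]\to[-\infty,\infty]$, and suppose that $P$ is defined on $\Sp^{k-1}$. For $\zeta=(\sqrt{1-s^2}\,\zeta',s)$ with $\zeta'\in\Sp^{k-1}$ and $|s|\le1$, set
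\[
P(\zeta)(x)=\begin{cases}
b&\text{if }x<\eta(|s|)\text{ and }s>0,\\
a&\text{if }x<\eta(|s|)\text{ and }s<0,\\
P(\zeta')(x)&\text{if }x>\eta(|s|).
\end{cases}
\]
This is continuous in $(\zeta',s)$, equals $P(\zeta')$ for $s=0$, and does not depend on $\zeta'$ for $s=\pm1$. So it extends $P$ continuously to $\Sp^k$. The datum $P(\zeta')$ consists of at most $k$ blocks. Hence $P(\zeta)\in\B_k^\sigma$ when $\sigma s\ge0$.

\step2 \emph{A change of target.}

Define $G:\R^n\to\R^n$ by $G_k(z)=I_k^+(z)-I_k^-(z)$ for $0\le k\le n-1$. Let $z\ne0$ have $r$ sign changes, zeros being ignored, and let $\tau$ be the sign of its first nonzero entry. Then
\[
I_k^\pm(z)>0\ \ (k<r),\qquad I_r^\tau(z)>0=I_r^{-\tau}(z),\qquad I_k^\pm(z)=0\ \ (k>r).
\]
Therefore $G(z)\ne0$. If $I_k^\sigma(z)=0$, then either $r<k$, or $r=k$ and $\tau=-\sigma$. In both cases $-G(z)\in C_k^\sigma$.

Suppose that $\Phi$ has no zero in $\B_n^{\sigma_0}$. Then $\Theta=-G\circ\Phi\circ P$ maps the closed $n$-ball $\Sp^n\cap C_n^{\sigma_0}$ continuously into $\R^n\setminus\{0\}$. Its boundary is $\Sp^{n-1}$, and
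\begin{equation}\label{carry}
\Theta(\Sp^k\cap C_k^\sigma)\subset C_k^\sigma\setminus\{0\}\qquad\text{for }k\le n-1,\ \sigma=\pm1 .
\end{equation}

\step3 \emph{For $k\le n-1$, the map $\Theta|_{\Sp^k}$ is homotopic to the inclusion in $\R^{k+1}\setminus\{0\}$.}

For $k=0$ this is clear from \eqref{carry}. Assume it for $k-1$, and define on $\Sp^k$
\[
\Theta'(\sqrt{1-s^2}\,\zeta',s)=(\sqrt{1-s^2}\,\Theta(\zeta'),s).
\]
Applying the same formula to the homotopy on $\Sp^{k-1}$ shows that $\Theta'$ is homotopic to the inclusion in $\R^{k+1}\setminus\{0\}$. The maps $\Theta$ and $\Theta'$ agree on $\Sp^{k-1}$. Both send the ball $\Sp^k\cap C_k^\sigma$ into $C_k^\sigma\setminus\{0\}$, which is star-shaped and hence contractible. So they are homotopic there by a homotopy fixed on $\Sp^{k-1}$. Joining the homotopies for $\sigma=+1$ and $\sigma=-1$ proves the claim.

By Step 2, $\Theta|_{\Sp^{n-1}}$ extends to a ball, so it is homotopic to a constant in $\R^n\setminus\{0\}$. The inclusion of $\Sp^{n-1}$ is not. This contradiction proves the lemma.
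\end{proof}

\subsection{Infima of potentials}

The next lemma is familiar for viscosity solutions of convex Hamilton--Jacobi equations. We derive it from (H), so that it holds across the interfaces. The quantity $D$ in the proof is the one used in compensated compactness \cite{Tar}.

\begin{lemma}\label{lem:inf}
Let the flux be convex. If $(\varphi_s)$ is a family in $\KK$ and $\varphi=\inf_s\varphi_s$ is finite, then $\varphi\in\KK$ and $\HH_t\varphi=\inf_s\HH_t\varphi_s$.
\end{lemma}

\begin{proof}
Consider first two functions $v_0,\tilde v_0\in\KK$, with potentials $v,\tilde v$ and solutions $u,\tilde u$. Their minimum is in $\KK$. Let $z$ be the solution whose datum is the derivative of this minimum, and let $W=v-\tilde v$. Write $F(u)$ for $F(x,u)$ and $Q(u,z)=\sgn(u-z)(F(u)-F(z))$. Take a nonincreasing $C^1$ function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\varepsilon,\infty)$, and put
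\[
\rho=\chi(W)|u-z|+(1-\chi(W))|\tilde u-z|,\qquad j=\chi(W)Q(u,z)+(1-\chi(W))Q(\tilde u,z).
\]
By \eqref{kato} and \eqref{prod}, $\rho_t+j_x\le\chi'(W)D$, where
\[
D=(u-\tilde u)\big(Q(u,z)-Q(\tilde u,z)\big)-\big(F(u)-F(\tilde u)\big)\big(|u-z|-|\tilde u-z|\big).
\]
This expression is symmetric in $u$ and $\tilde u$, and it vanishes unless $z$ lies strictly between them. If $\tilde u<z<u$, then by convexity
\[
D=2(u-z)(z-\tilde u)\left(\frac{F(u)-F(z)}{u-z}-\frac{F(z)-F(\tilde u)}{z-\tilde u}\right)\ge0 .
\]
So $(\rho,j)$ is dissipative. As $\varepsilon\to0$, $\chi(W)\to\mathbf 1_{\{W\le0\}}$ and $\rho(\cdot,0)\to0$ boundedly a.e. By \eqref{cone}, $z=u$ a.e.\ on $\{W\le0\}$ and $z=\tilde u$ a.e.\ on $\{W>0\}$. Hence $\min\{v,\tilde v\}$ is the potential of $z$.

This proves the lemma for finite families. In general the $\varphi_s$ are uniformly Lipschitz, so $\varphi$ is a locally uniform limit of minima of finite subfamilies. Thus $\varphi\in\KK$, and Lemma \ref{lem:stab}(ii) gives $\HH_t\varphi\ge\inf_s\HH_t\varphi_s$. The reverse inequality follows from Lemma \ref{lem:stab}(i).
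\end{proof}

\section{Backward construction}\label{sec:back}

We first solve the control problem for finitely many averages.

\begin{lemma}\label{lem:finite}
Let $n\ge1$. The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \eqref{tube} holds for all $k\le n-1$ and $\sigma=\pm1$.
\item For every ordered family $E_1,\dots,E_n$ there is $u_0\in K$ with
\[
\int_{E_i}\omega_-\le\int_{E_i}S_Tu_0\le\int_{E_i}\omega_+,\qquad i=1,\dots,n .
\]
\end{enumerate}
If they hold, $u_0$ can be taken in $\B_n^\sigma$ for either $\sigma$.
\end{lemma}

\begin{proof}
Assume (a), and define a continuous map $\Phi:K\to\R^n$ by
\[
\Phi_i(u_0)=\Big(\int_{E_i}(\omega_--S_Tu_0)\Big)^+-\Big(\int_{E_i}(S_Tu_0-\omega_+)\Big)^+ .
\]
At most one of the two terms is nonzero. If $\Phi_i(\beta)\ne0$, then $\delta[S_T\beta]$ has the sign of $\Phi_i(\beta)$ on a subset of $E_i$ of positive measure. So $I_k^\sigma(\Phi(\beta))>0$ would imply $I_k^\sigma(\delta[S_T\beta])>0$. Hence Lemma \ref{lem:degree} applies, and a zero of $\Phi$ in $\B_n^\sigma$ satisfies (b).

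Assume (b), and suppose that \eqref{tube} fails for some $k\le n-1$ and $\beta\in\B_k^\sigma$. Then $\sigma(-1)^i\delta[S_T\beta]>0$ on $E_i$ for an ordered family $E_0,\dots,E_k$. Subdivide $E_k$ to obtain $n$ sets in all, and take $u_0$ from (b). Then
\[
\sigma(-1)^i\int_{E_i}(S_Tu_0-S_T\beta)>0,\qquad i=0,\dots,k.
\]
Hence $I_k^\sigma(S_Tu_0-S_T\beta)>0$, contrary to Lemma \ref{lem:nec}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We prove the first assertion of Theorem \ref{thm:exact}. If a control exists, then (b) holds for every $n$, and so \eqref{tube} holds for every $k$.

Conversely, assume \eqref{tube} for all $k$ and $\sigma$. For each integer $m\ge1$ apply Lemma \ref{lem:finite} to the dyadic intervals of length $2^{-m}$ in $[-m,m]$. This gives bang-bang data $\beta^m$, and a subsequence converges weakly-$*$ to some $u_0\in K$. Any fixed dyadic interval $J$ is a union of intervals of the $m$th family when $m$ is large, and then $\int_J\omega_-\le\int_JS_T\beta^m\le\int_J\omega_+$. By Lemma \ref{lem:stab}(ii) these inequalities pass to $u_0$. Lebesgue's differentiation theorem gives $\omega_-\le S_Tu_0\le\omega_+$ a.e.

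For $\omega_-=\omega_+=\omega$ we have $\delta[z]=\omega-z$. So what we have just proved contains part (1) of Theorem \ref{thm:main}, and Lemma \ref{lem:finite} contains part (2). \qed

\subsection{Proof of Theorem \ref{thm:convex}}

A Lipschitz function $G$ is quasi-convex if and only if $I_1^+(G')=0$. Necessity therefore follows from Lemma \ref{lem:nec}. Assume now the two conditions.

\step1 \emph{The state $\omega$ is reachable.}

Fix a compact interval $J$. For $y\in[-\infty,\infty]$ put $G_y(x)=\int_0^x(U_y-\omega)$, and let $M(y)$ be the set of minimizers of $G_y$ on $J$. For finite $y$ the function $G_y$ is quasi-convex. Since $U_{-\infty}=S_Tb$ and $U_\infty=S_Ta$, the function $G_{-\infty}$ is nondecreasing and $G_\infty$ is nonincreasing. So every $M(y)$ is a compact interval. Moreover $M$ has closed graph, because $G_y$ depends continuously on $y$, uniformly on $J$.

Let $x\in J$. The sets $\{y:\min M(y)\le x\}$ and $\{y:\max M(y)\ge x\}$ are closed and cover $[-\infty,\infty]$. The first contains $-\infty$ and the second contains $\infty$. By connectedness they have a common point $y$, and then $x\in M(y)$. Let $\varphi_x$ be the primitive of this $\beta_y$ normalized by $\HH_T\varphi_x(x)=V(x)$. Then
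\[
\HH_T\varphi_x-V=G_y-G_y(x)\ge0\quad\text{on }J.
\]
The numbers $\varphi_x(x)$ are bounded, since potentials are uniformly Lipschitz. So $v_0=\inf_{x\in J}\varphi_x$ is finite, and Lemma \ref{lem:inf} gives $\HH_Tv_0=V$ on $J$. Thus $S_Tv_0'=\omega$ on $J$. Let $J$ increase to $\R$ and take a weak-$*$ limit of these data. By Lemma \ref{lem:stab}(ii), $\omega\in\RR(T)$.

\step2 \emph{The function $v_*'$ is a control.}

A function $v$ is in $\KK$ if and only if $v(x)\le v(y)+d(y,x)$ for all $x,y$. By Step 1, $V=\HH_T\hat v$ for some $\hat v\in\KK$. Applying $\HH_T$ to $\hat v\le\hat v(y)+d(y,\cdot)$ gives $V\le\hat v(y)+c(y,\cdot)$. Hence $v_*\le\hat v$, and $v_*$ is finite.

In the same way, $d(y,\cdot)\le d(y,y')+d(y',\cdot)$ gives $c(y,\cdot)\le d(y,y')+c(y',\cdot)$. Therefore $v_*(y')\le v_*(y)+d(y,y')$. So $v_*\in\KK$ and $v_*=\inf_y(v_*(y)+d(y,\cdot))$. By Lemma \ref{lem:inf},
\[
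V\le\inf_y\big(v_*(y)+c(y,\cdot)\big)=\HH_Tv_*\le\HH_T\hat v=V .
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

Only the convex case remains. The two conditions of order zero say that $\omega_-\le S_Tb$ and $S_Ta\le\omega_+$. For $y\in\mathbb Q$ let
\[
r(y)=\essinf\{x:\omega_+(x)<U_y(x)\}\in[-\infty,\infty].
\]
Then $\omega_+\ge U_y$ a.e.\ on $\{x<r(y)\}$. The condition for $(k,\sigma)=(1,-)$ gives $\omega_-\le U_y$ a.e.\ on $\{x>r(y)\}$. Since $U_y$ is nonincreasing in $y$, the function $r$ is nondecreasing. Define
\[
\omega(x)=\min\Big\{\omega_+(x),\ S_Tb(x),\ \inf\{U_y(x):y\in\mathbb Q,\ r(y)<x\}\Big\}.
\]
Then $\omega_-\le\omega\le\omega_+$ and $S_Ta\le\omega\le S_Tb$.

Fix $y\in\mathbb Q$. Clearly $\omega\le U_y$ on $\{x>r(y)\}$. If $x<r(y)$ and $r(y')<x$, then $y'<y$, and so $U_{y'}\ge U_y$. Hence $\omega\ge U_y$ a.e.\ on $\{x<r(y)\}$. Thus $I_1^-(\omega-U_y)=0$ for rational $y$. By continuity of $y\mapsto U_y$ and Fatou's lemma, this holds for all $y$. Theorem \ref{thm:convex} shows that $\omega\in\RR(T)$. \qed

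\subsection{Proof of Theorem \ref{thm:sharp}}

The convex case is contained in Theorem \ref{thm:convex}, and the concave case follows by the substitution $u\mapsto-u$. Suppose that $f$ is neither convex nor concave on $[a,b]$. Then $f'$ has a local extremum at an interior point $u_*$. Replacing $(x,f)$ by $(-x,-f)$ if necessary, we may assume that $f'\ge f'(u_*)$ on $[u_*-\varepsilon_0,u_*+\varepsilon_0]\subset[a,b]$.

Let $s(p,q)=(f(p)-f(q))/(p-q)$ and $s(q,q)=f'(q)$. By Ole\u{\i}nik's chord condition, the jump with left state $p$ and right state $q$ is admissible if and only if $s(u,q)\le s(p,q)$ for all $u$ between $p$ and $q$. In that case $f'(p)\ge s(p,q)\ge f'(q)$.

\step1 \emph{For each $\varepsilon\in(0,\varepsilon_0]$ there is $\varepsilon'\in(0,\varepsilon)$ with the following property. If $|q-u_*|\le\varepsilon'$ and $\tau=\pm1$, there is an admissible jump from some $p$ to $q$ with $\varepsilon'<\tau(p-u_*)\le\varepsilon$.}

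Since $f$ is nowhere affine, $s(u_*\pm\varepsilon,u_*)>f'(u_*)$. By continuity there is $\varepsilon'$ such that $s(u_*\pm\varepsilon,q)>s(u,q)$ for all $u,q\in[u_*-\varepsilon',u_*+\varepsilon']$. Let $p$ maximize $s(\cdot,q)$ on the closed interval with endpoints $q$ and $u_*+\tau\varepsilon$. Then $|p-u_*|>\varepsilon'$, and the jump is admissible.

\step2 \emph{Put $\varepsilon_{i+1}=\varepsilon_i'$. Every $\omega$ with $|\omega-u_*|\le\varepsilon_n$ satisfies \textup{(O$_0$)},\dots,\textup{(O$_n$)}.}

Suppose that $k\le n$, $\beta\in\B_k^\sigma$, and $\sigma(-1)^i(\omega-S_T\beta)>0$ on $E_i$ for an ordered family $E_0,\dots,E_k$. Start from $p_k=u_*+\sigma(-1)^k\varepsilon_k$ and apply Step 1 repeatedly. We obtain $p_{k-1},\dots,p_0$ such that
\[
\varepsilon_n\le\sigma(-1)^i(p_i-u_*)\le\varepsilon_i
\]
and every jump from $p_{i-1}$ to $p_i$ is admissible. The speeds $s_i=s(p_{i-1},p_i)$ satisfy $s_i\ge f'(p_i)\ge s_{i+1}$.

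Choose points $r_1<\dots<r_k$ with $r_i$ separating $E_{i-1}$ from $E_i$. The lines $x=r_i+s_i(t-T)$ do not meet for $t\le T$. So the function with values $p_0,\dots,p_k$ in the successive regions that they bound is an entropy solution with datum in $K$. Its value $z$ at time $T$ satisfies $\sigma(-1)^i(z-\omega)\ge0$ on $E_i$. Hence $I_k^\sigma(z-S_T\beta)>0$, contrary to Lemma \ref{lem:nec}.

\step3 \emph{Not all these states are reachable.}

By Tartar's theorem \cite{Tar}, if a $C^1$ flux is affine on no interval, then every bounded sequence of entropy solutions is precompact in $L^1_\loc(\R\times(0,T))$. A subsequence then converges in $L^1_\loc(\R)$ at some time $t_0<T$, and by \eqref{cone} also at time $T$. So $\RR(T)$ is precompact in $L^1_\loc(\R)$. The sequence $u_*+\varepsilon_n\sin(lx)$, $l\in\mathbb N$, has no convergent subsequence. Hence one of its terms is not reachable. \qed

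\begin{remark}\label{rem:bf}
For the same non-convex fluxes, the backward--forward test of \cite{CP,AT} fails. In the normalization above, Step 1 gives an admissible jump with $p<u_*<q$, and $f$ is not concave on $[p,q]$. The corresponding step function $\omega$ is reachable, with primitive $V(x)=\max\{px,qx\}$. Let $\hat f$ be the concave envelope of $f$ on $[p,q]$. Solve the equation with flux $-f$ and datum $\omega$ for a time $T$, and then the equation with flux $f$ for a time $T$. By Hopf's formula for convex data \cite{BE}, the two resulting potentials are
\[
\max_{p\le u\le q}\big(ux+Tf(u)\big)\qquad\text{and}\qquad\max_{p\le u\le q}\big(ux+T(\hat f(u)-f(u))\big).
\]
The difference between the second one and $V$ is positive at $x=0$ and tends to $0$ at infinity. So $\omega$ is not recovered.
\end{remark}

\section{Optimal control}\label{sec:opt}

\subsection{Proof of Theorem \ref{thm:opt}}

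(1) Let $M$ bound all the solutions, and let $\varepsilon\ge0$. Take $\omega_\pm=\kappa\pm\varepsilon$ on $E$ and $\omega_\pm=\pm M$ outside $E$. Then $\|S_Tu_0-\kappa\|_{L^\infty(E)}\le\varepsilon$ if and only if $\omega_-\le S_Tu_0\le\omega_+$. The function $\delta[S_T\beta]$ vanishes outside $E$. On $E$ we have $\pm\delta[S_T\beta]>0$ if and only if $\pm(\kappa-S_T\beta)>\varepsilon$. So \eqref{tube} holds for all $k$ and $\sigma$ exactly when the right side of \eqref{minmax} is at most $\varepsilon$. By Theorem \ref{thm:exact}, this is equivalent to the existence of a control with cost at most $\varepsilon$. This gives both the formula and a minimizer. The convex case follows in the same way from the last part of that theorem.

(2) By Lemma \ref{lem:stab}(ii) the cost is weakly-$*$ lower semicontinuous on $K$, so it has a minimizer $u_0$. By Theorem \ref{thm:main}, applied to $\omega=S_Tu_0$, some $\beta\in\B_n^+$ produces the same $n$ integrals. \qed

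\section{Reachable set for $(A,B)$ connections}\label{sec:AB}

Let $-\infty=\xi_0<\xi_1<\dots<\xi_N<\xi_{N+1}=\infty$, and let $F(x,u)=f_j(u)$ on the cell $(\xi_j,\xi_{j+1})$. Each $f_j$ is locally Lipschitz, strictly decreasing on $(-\infty,\theta_j]$, strictly increasing on $[\theta_j,\infty)$, and tends to $+\infty$ at $\pm\infty$. A \emph{connection} at $\xi_j$ is a pair $A_j\le\theta_{j-1}$, $B_j\ge\theta_j$ with
\[
f_{j-1}(A_j)=f_j(B_j)=:\lambda_j .
\]

\begin{definition}
An \emph{entropy solution} is a bounded weak solution of \eqref{cl} that is a Kru\v{z}kov solution in each cell, and whose traces $u^\pm=u(\xi_j\pm,t)$ satisfy, for a.e.\ $t$,
\begin{equation}\label{germ}
f_{j-1}(u^-)=f_j(u^+)\ge\lambda_j,\quad\text{with equality if }u^-<\theta_{j-1}\text{ and }u^+>\theta_j .
\end{equation}
\end{definition}

Strong traces exist because the $f_j$ are constant on no interval \cite{Pan}. These are the $(A,B)$ entropy solutions of \cite{AMG,BKT,AT}. The solutions of \cite{AV} correspond to $N=1$ and $\lambda_1=\max\{\min f_0,\min f_1\}$.

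Put $\Lambda(x)=\min f_j$ in the $j$th cell and $\Lambda(\xi_j)=\lambda_j$. Where $\mu\ge\Lambda(x)$, let $a_\mu(x)\le b_\mu(x)$ be the roots of $F(x,\cdot)=\mu$. By \eqref{germ}, $a_\mu$ and $b_\mu$ are stationary entropy solutions on every interval on which $\Lambda\le\mu$.

\begin{lemma}
Entropy solutions satisfy \textup{(H)} for all $a,b$ and $T$.
\end{lemma}

\begin{proof}
This is known \cite{AKR}, and we recall why. Inside the cells \eqref{kato} is Kru\v{z}kov's inequality, and continuity in time follows from \cite{CG}. At $\xi_j$, take two pairs satisfying \eqref{germ}, with flux values $\mu\ge\tilde\mu$. We need
\[
\sgn(u^+-\tilde u^+)(\mu-\tilde\mu)\le\sgn(u^--\tilde u^-)(\mu-\tilde\mu).
\]
This can fail only if $\mu>\tilde\mu$, $u^-<\tilde u^-$ and $u^+>\tilde u^+$. Then $u^-<\theta_{j-1}$ and $u^+>\theta_j$, so $\mu=\lambda_j\le\tilde\mu$, a contradiction. This proves \eqref{kato}, which also holds locally, and hence uniqueness.

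For one interface and locally Lipschitz fluxes, \cite[Section 6]{AKR} gives existence for all bounded data under two conditions. The set of admissible traces must be maximal for the above inequality, and every Riemann problem must be solvable. Here a pair with equal fluxes that violates \eqref{germ} also violates the inequality against $(A_j,B_j)$, which gives maximality. The Riemann problem with states $u_l,u_r$ is solved with the interface flux
\[
\max\big\{\lambda_j,\ f_{j-1}(\max\{u_l,\theta_{j-1}\}),\ f_j(\min\{u_r,\theta_j\})\big\}.
\]
For several interfaces, choose $\mu$ so large that $a_\mu\le u_0\le b_\mu$. These bounds are preserved, and they give a uniform speed of propagation. So solutions with one interface can be patched together over time steps of a fixed length.
\end{proof}

Hence Theorems \ref{thm:main}, \ref{thm:exact} and \ref{thm:opt} apply, with no convexity of the $f_j$. For convex $f_j$ everything can be made explicit. Define
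\[
d_\mu(y,x)=\int_y^xb_\mu\quad(x\ge y),\qquad d_\mu(y,x)=\int_y^xa_\mu\quad(x\le y),
\]
and let $\Lambda(x,y,z)$ be the maximum of $\Lambda$ on the smallest closed interval containing $x,y,z$.

\begin{theorem}\label{thm:AB}
Let every $f_j$ be convex. Let $\omega\in L^\infty(\R)$ have primitive $V$, and fix $\lambda$ with $\lambda\ge\max\Lambda$ and $\lambda\ge F(x,\omega(x))$ a.e. Put
\begin{equation}\label{formula}
c(y,x)=\min_{z\in\{x,\xi_1,\dots,\xi_N\}}\ \max_{\Lambda(x,y,z)\le\mu\le\lambda}\big\{d_\mu(y,z)+d_\mu(z,x)-\mu T\big\}.
\end{equation}
Then $\omega=S_Tu_0$ for some $u_0\in L^\infty(\R)$ if and only if $c(y,\cdot)-V$ is quasi-convex for every $y\in\R$. In that case one can take $u_0=v_*'$, with $v_*$ given by \eqref{vstar}, and $F(x,u_0)\le\lambda$.
\end{theorem}

In \eqref{formula}, the term $z=x$ accounts for the direct and refracted characteristics. The terms with $\xi_j$ outside the interval between $x$ and $y$ account for the reflected characteristics of \cite{AGh}. For a single junction, a related formula for the minimal action is in \cite{IMZ}.

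\begin{proof}
Take $a=a_\lambda$ and $b=b_\lambda$, so that $K=\{u_0:F(x,u_0)\le\lambda\}$ and $d=d_\lambda$. The set $K$ is invariant, and $S_Ta=a\le\omega\le b=S_Tb$. By Theorem \ref{thm:convex}, two things remain to be shown: that a state in $K$ reachable from bounded data is reachable from $K$, and that $\HH_Td(y,\cdot)$ is given by \eqref{formula}.

\step1 \emph{Reduction to data in $K$.}

Let $u$ be an entropy solution for $t\ge0$ with $u(\cdot,T)=\omega$, and let $v$ be its potential. For $s\ge T$ we have $u(\cdot,s)\in K$, so $v(x,s)+\lambda s$ is nondecreasing in $s$ on $[T,\infty)$. Put $\tilde v_0=\min_{s\ge0}(v(\cdot,s)+\lambda s)$. We apply Lemma \ref{lem:inf} with a set of controls large enough to contain every $u(\cdot,s)$. It gives
\[
\HH_t\tilde v_0+\lambda t=\min_{s\ge t}\big(v(\cdot,s)+\lambda s\big).
\]
For $t=T$ this says that $\HH_T\tilde v_0=v(\cdot,T)$, so $S_T\tilde v_0'=\omega$. The right side is nondecreasing in $t$, so $F(x,S_t\tilde v_0')\le\lambda$ a.e. Letting $t\to0$ gives $\tilde v_0'\in K$.

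\smallskip
From now on fix $x$ and $y$, and let $v(\cdot,t)=\HH_td(y,\cdot)$.

\step2 \emph{$v(x,T)$ is at most the right side of \eqref{formula}.}

In the $j$th cell, $(v_x,v_t)=(u,-f_j(u))$ with $f_j(u)\le\lambda$. So, for $x',x''$ in the closed cell and $\tau\ge0$,
\begin{equation}\label{leg}
v(x'',t+\tau)-v(x',t)\le\max_{\min f_j\le\mu\le\lambda}\{d_\mu(x',x'')-\mu\tau\}.
\end{equation}
At an interface, \eqref{germ} gives $v(\xi_j,t+\tau)-v(\xi_j,t)\le-\lambda_j\tau$.

Fix $z$, and cut the path from $y$ to $z$ to $x$ into legs, each in one closed cell. Count each interface on the path as a further leg of length zero. Let $\Lambda_i$ be $\min f_j$ for a leg in the $j$th cell, and $\lambda_j$ for the leg $\{\xi_j\}$. Then $\max_i\Lambda_i=\Lambda(x,y,z)$. For $\Lambda_i\le\mu\le\lambda$ let $h_i(\mu)$ be the value of $d_\mu$ on the $i$th leg. Extend $h_i$ by $h_i(\lambda)$ for $\mu>\lambda$ and by $-\infty$ for $\mu<\Lambda_i$. Each $h_i$ is nondecreasing, and it is concave because the $f_j$ are convex. By the two estimates above, for any $\tau_i\ge0$ with sum $T$,
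\[
v(x,T)\le\sum_i\max_\mu\{h_i(\mu)-\mu\tau_i\}.
\]
Let $\mu_*\in[\Lambda(x,y,z),\lambda]$ maximize $\sum_ih_i(\mu)-\mu T$. Then $T$ is a supergradient of $\sum_ih_i$ at $\mu_*$. The domains of the $h_i$ have common interior points, so the sum rule \cite[Theorem 23.8]{Roc} gives $T=\sum_i\tau_i$ with $\tau_i$ a supergradient of $h_i$ at $\mu_*$. These $\tau_i$ are nonnegative. With this choice the last bound reads
\[
v(x,T)\le d_{\mu_*}(y,z)+d_{\mu_*}(z,x)-\mu_*T .
\]

\step3 \emph{$v(x,T)$ is at least the right side of \eqref{formula}.}

Let $h=T/n$ and $c_h(x',\cdot)=\HH_hd(x',\cdot)$. On any compact interval $I$, the function $v(\cdot,t)$ coincides with $\min_{x'\in I}(v(x',t)+d(x',\cdot))$. Lemmas \ref{lem:stab}(i) and \ref{lem:inf} therefore give
\[
v(x'',t+h)=\min_{|x'-x''|\le Lh}\big(v(x',t)+c_h(x',x'')\big).
\]
By iteration there are points $x_0,\dots,x_n=x$ with $|x_i-x_{i-1}|\le Lh$ and
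\[
v(x,T)=d_\lambda(y,x_0)+\sum_{i=1}^nc_h(x_{i-1},x_i).
\]
Let $J_0$ be the convex hull of $y,x_0,\dots,x_n$, and let $J=J_0+[-Lh,Lh]$. Let $z$ be an interface in $J$ with the largest $\lambda_j$, or $z=x$ if $J$ contains no interface. Then $\Lambda(x,y,z)=\max_J\Lambda$.

Take $\mu\in[\Lambda(x,y,z),\lambda]$. For a given $i$, let $p=b_\mu$ if $x_i\ge x_{i-1}$, and $p=a_\mu$ otherwise. Then $p$ is a stationary entropy solution on $J$, with potential $\int_{x_{i-1}}^{x'}p-\mu t$ at $(x',t)$. At $t=0$ this potential lies below $d_\lambda(x_{i-1},\cdot)$. By Lemma \ref{lem:stab}(i),
\[
c_h(x_{i-1},x_i)\ge d_\mu(x_{i-1},x_i)-\mu h .
\]
Let $z'$ be the point of $J_0$ nearest to $z$. It lies between two consecutive points of the chain $y,x_0,\dots,x_n$. The function $d_\mu$ is additive along monotone paths and satisfies the triangle inequality, and $d_\lambda\ge d_\mu$. Hence
\[
v(x,T)\ge d_\mu(y,z')+d_\mu(z',x)-\mu T\ge d_\mu(y,z)+d_\mu(z,x)-\mu T-Lh\|b-a\|_\infty .
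\]
Maximize over $\mu$, bound the result below by the minimum over $z$, and let $n\to\infty$. This proves the theorem.
\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
(i) Let $W$ be the difference of the two potentials. In the notation of \eqref{pairs}, $W_x=w$ and $W_t=-q$. By \eqref{prod} with $\varphi=W^+$,
\[
(W^+|w|)_t+(W^+\sgn(w)q)_x\le\mathbf 1_{\{W>0\}}\big(-q|w|+w\sgn(w)q\big)=0 .
\]
Since $W^+=0$ on the base of the triangle, \eqref{cone} gives $W^+w=0$ a.e.\ in the triangle. Then also $W^+q=0$, because $|q|\le L|w|$. So the Lipschitz function $(W^+)^2$ has zero gradient in the triangle and vanishes on its base. Hence $W(x,t)\le0$. Nothing outside the triangle was used.

(ii) Since $\HH_t$ commutes with the addition of constants, (i) gives
\[
|\HH_tv_0(x)-\HH_t\tilde v_0(x)|\le\max_{|x'-x|\le Lt}|v_0(x')-\tilde v_0(x')| .
\]
This is the first assertion. For a bounded sequence in $L^\infty(\R)$, weak-$*$ convergence is equivalent to locally uniform convergence of the primitives, normalized at $0$. The second assertion follows.
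\end{proof}

\end{document}
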